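# A polynomial bound for the non-negligible cohomology of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group whose Sylow $p$-subgroups have order $p^m$, and let $M$ be any finite $p$-primary $G$-module. Over a field containing the $p$-power roots of unity, we show that $H^n(G,M)$ is negligible, in the sense of Serre, for $n>m(m+4)/4$. For $p$ odd, it is negligible over every field for $n>(m+2)(m+6)/4$. These bounds do not depend on $p$, whereas the bound given by essential dimension can be as large as $p^{(m-1)/2}$. The proof rests on an inequality for extensions by an abelian group, and we give an example in which this inequality is an equality.

## 1. Introduction

Let $G$ be a finite group, $M$ a finite $G$-module and $k$ a field. For an extension $K/k$ with absolute Galois group $\Gamma_K$, a continuous homomorphism $\rho:\Gamma_K\to G$ induces maps
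$$\rho^*:H^n(G,M)\to H^n(K,M).$$
Following Serre [GMS, Part I, §26], a class is called *negligible over $k$* if it is killed by $\rho^*$ for all $K$ and all $\rho$. For $k=\mathbb C$, the quotient of $H^n(G,M)$ by the negligible classes is Bogomolov's stable cohomology [Bo].

Fix a prime $p$. We write $s_k(G)$ for the least $d\in\mathbb N\cup\{\infty\}$ such that $H^n(G,M)$ is negligible over $k$ for all $n>d$ and all finite $p$-primary $G$-modules $M$. The action on $M$ is arbitrary. We put $s(G)=s_{\mathbb C}(G)$.

Let $P$ be a Sylow $p$-subgroup of $G$, of order $p^m$. One has the elementary inequalities
$$\operatorname{rk}_p(P)\le s(G)\le \operatorname{ed}(P),$$
where $\operatorname{rk}_p$ is the largest rank of an elementary abelian subgroup and $\operatorname{ed}$ is the essential dimension. By the theorem of Karpenko and Merkurjev [KM], $\operatorname{ed}(P)$ is the least dimension of a faithful complex representation of $P$. The left side is at most $m$. The right side can be exponential in $m$, and it is unbounded as $p$ varies, already for $m=3$. We ask which of these two behaviours $s(G)$ follows.

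Negligible classes of degree 2 were described by Gherman and Merkurjev [GMe] for trivial action, and by Merkurjev and Scavia [MS] for arbitrary action, given enough roots of unity. Gherman and Moss [GMo] recently took up the problem of bounding the degree from which all classes are negligible. For $p$ odd and $M=\mathbb Z/p$ they obtain the bound $p(|G|^{S+1}-1)/(|G|-1)+1$, where $S=\max(2N,N^2)$ and $N$ is the least dimension of a faithful representation.

Bogomolov and Böhning [BB] state that the stable cohomological dimension of a $p$-group $P$ is at most the least length $\ell(P)$ of a normal series with cyclic quotients. They also conjecture that twisted coefficients give the same top degree as constant ones. Together these assertions would give $s(P)\le \ell(P)$. That inequality is false (Proposition 1.3). We make no use of [BB] and no claim about its bound for constant coefficients.

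Our main result is the following.

**Theorem 1.1.** *Let $G$ be a finite group whose Sylow $p$-subgroups have order $p^m$.*

*(i) If $k$ contains all roots of unity of $p$-power order, then $s_k(G)\le m(m+4)/4$.*

*(ii) If $p$ is odd, then $s_k(G)\le (m+2)(m+6)/4$ for every field $k$. The same holds for $p=2$ if $-1$ is a square in $k$ or $\operatorname{char}k>0$.*

It follows from a bound that depends on the structure of $P$. By an *abelian series of type* $(r_1,\dots,r_c)$ we mean a chain of normal subgroups
$$P=N_0\supset N_1\supset\dots\supset N_c=1$$
with abelian quotients, in which the step from $N_{i-1}$ to $N_i$ can be refined, by normal subgroups of $P$, into $r_i\ge1$ steps with cyclic quotients.

**Theorem 1.2.** *Suppose that a Sylow $p$-subgroup of $G$ has an abelian series of type $(r_1,\dots,r_c)$, and put*
$$D=\sum_{i=1}^c2^{c-i}r_i .$$
*Then $s_k(G)\le D$ for the fields of Theorem 1.1 (i), and $s_k(G)\le D+2^c$ for those of Theorem 1.1 (ii).*

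For an extraspecial group of order $p^{2g+1}$ this gives $s(P)\le 3g+1$, while $\operatorname{ed}(P)=p^g$. More generally, lower bounds for essential dimension obtained from the degree of a non-negligible class are at most quadratic in $m$, whatever finite module of coefficients is used.

The powers of 2 in Theorem 1.2 cannot simply be deleted.

**Proposition 1.3.** *For every prime $p$ there is a $p$-group $P$ with an abelian series of type $(1,2)$ and with $s(P)=4$. In particular $s(P)>\ell(P)$.*

We do not determine the exact order of growth. The maximum of $s(P)$ over the groups of order $p^m$ lies between $m$ and $m(m+4)/4$, and we do not know whether it is linear in $m$.

The only arithmetic input to the upper bounds is Kummer theory, in the form of a lifting property for characters. This is the property singled out by De Clercq and Florence [DCF]. It allows one to replace the classifying space of a cyclic group by a circle. We assemble these circles by iterated joins, a construction borrowed from Schwarz's theory of the genus of a fibration [Sch]. The point is to truncate a product of joins by the *total* join degree. The dimension then doubles once for each abelian quotient of the series, and not once for each cyclic quotient.

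Section 2 contains preliminaries. Section 3 proves the doubling inequality. In Section 4 we deduce Theorems 1.1 and 1.2, together with a bound for the codimension of the support of a class. Section 5 proves Proposition 1.3.

**Notation.** We write $\Lambda=\mathbb Z/p^a$ with $a\ge1$. Complexes are graded homologically, and unadorned tensor products are over $\Lambda$. An *augmented complex* is a complex $S$ in degrees $\ge0$ with a chain map $S\to\Lambda$, equivariant when a group acts. Homomorphisms of profinite groups are continuous.

## 2. Preliminaries

### 2.1. Negligible classes and finite free complexes

For a profinite group $\Pi$, let $D(\Pi)$ be the derived category of discrete $\Lambda[\Pi]$-modules. Then $H^n(\Pi,M)=\operatorname{Hom}_{D(\Pi)}(\Lambda,M[n])$.

**Definition 2.1.** A homomorphism $\rho:\Pi\to G$ to a finite group *has dimension $\le d$ over $\Lambda$* if there is an augmented complex $F\to\Lambda$ of finitely generated free $\Lambda[G]$-modules, concentrated in degrees $0,\dots,d$, whose augmentation has a section in $D(\Pi)$.

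We do not require $\rho$ to be surjective.

**Lemma 2.2.** *Suppose that $\rho$ has dimension $\le d$ over $\Lambda$.*

*(i) The map $\rho^*:H^n(G,M)\to H^n(\Pi,M)$ is zero for $n>d$ and every $\Lambda[G]$-module $M$.*

*(ii) Let $R\to\Lambda$ be a resolution by $\Lambda[G]$-modules, and let $R_{\le d}$ be the subcomplex of terms of degree $\le d$. Then $R_{\le d}\to\Lambda$ has a section in $D(\Pi)$.*

**Proof.** (i) Let $x:\Lambda\to M[n]$ be a morphism in $D(G)$. Its composite with $F\to\Lambda$ is zero, because $F$ is a bounded complex of free modules with no term in degree $n$. Composing with the section gives $\rho^*x=0$.

(ii) The augmentation of $F$ lifts to a chain map $F\to R$. Its image lies in $R_{\le d}$. ∎

**Lemma 2.3.** *If $P$ is a Sylow $p$-subgroup of $G$, then $s_k(G)\le s_k(P)$.*

**Proof.** Given $\rho:\Gamma_K\to G$, replace $P$ by a conjugate containing a Sylow $p$-subgroup of $\rho(\Gamma_K)$. Then $\rho^{-1}(P)$ has index prime to $p$ in $\Gamma_K$, so restriction to it is injective on cohomology with $p$-primary coefficients. ∎

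### 2.2. Kummer theory and circles

Let $\chi:N\to\mathbb Z/p^e$ be a character of a profinite group. Let $t$ be the standard generator of $\mathbb Z/p^e$, written multiplicatively. We define an augmented complex of $N$-modules, in degrees 1 and 0, by
$$C(\chi)=\bigl[\Lambda[\mathbb Z/p^e]\xrightarrow{\ t-1\ }\Lambda[\mathbb Z/p^e]\bigr].$$
It is the chain complex of a circle on which $N$ acts by rotations.

**Lemma 2.4.** *Suppose that $\chi$ lifts to a character $N\to\mathbb Z/p^{e+a}$. Then there is a complex $\widetilde C$ of finite $N$-modules, free over $\Lambda$ and placed in degrees 1 and 0, with a chain map $\widetilde C\to C(\chi)$ such that the composite $\widetilde C\to\Lambda$ is a quasi-isomorphism.*

**Proof.** Let $N$ act on $W=\Lambda[\mathbb Z/p^{e+a}]$ through the lift, and let $\nu\in W$ be the sum of the group elements. Multiplication by $t-1$ on $W$ has kernel $\Lambda\nu$ and cokernel $\Lambda$. Thus
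$$\widetilde C=\bigl[W/\Lambda\nu\xrightarrow{\ t-1\ }W\bigr]$$
is a resolution of $\Lambda$. The projection $W\to\Lambda[\mathbb Z/p^e]$ sends $\nu$ to $p^a$ times the norm element, which is zero. It therefore induces the required chain map. ∎

We say that $N$ satisfies $(\mathrm K_{e,a})$ if every character $N\to\mathbb Z/p^e$ lifts to $\mathbb Z/p^{e+a}$.

This holds for the absolute Galois group of a field $L$ of characteristic $\ne p$ containing $\mu_{p^{e+a}}$, because $L^\times/p^{e+a}\to L^\times/p^e$ is surjective. It also holds for the fundamental group of a connected semilocal $\mathbb C$-algebra, since such a ring has trivial Picard group. In both cases it holds for all open subgroups as well.

## 3. Extensions by an abelian group

### 3.1. Truncated products of joins

Let $\varepsilon:S\to\Lambda$ be a bounded augmented complex of free $\Lambda$-modules. Consider the double complex whose $j$-th column, for $j\ge0$, is $S^{\otimes(j+1)}$. The horizontal differential is the alternating sum of the $j+1$ maps that apply $\varepsilon$ to one factor. Let $B(S)$ be the total complex. It is augmented by $\varepsilon$ and filtered by the column index.

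If $Q$ is a finite group and $S=\Lambda[Q]$ is placed in degree 0, then $B(S)$ is the standard resolution of $\Lambda$, filtered by degree.

Given $r\ge1$ such complexes and an integer $d\ge0$, let
$$T_d(S_1,\dots,S_r)\subset B(S_1)\otimes\dots\otimes B(S_r)$$
be the subcomplex on which the sum of the column indices is at most $d$. As a graded module,
$$T_d(S_1,\dots,S_r)=\bigoplus_{j_1+\dots+j_r\le d}\ \bigotimes_{l=1}^rS_l^{\otimes(j_l+1)}[j_l].\tag{1}$$
This augmented complex is functorial for maps of augmented complexes. In particular, a group acting on all the $S_l$ acts on it diagonally.

**Lemma 3.1.** *(i) The functor $T_d$ preserves quasi-isomorphisms.*

*(ii) If every $S_l$ is concentrated in degrees 0 and 1, then $T_d(S_1,\dots,S_r)$ is concentrated in degrees $0,\dots,2d+r$.*

**Proof.** (i) The filtration by $j_1+\dots+j_r$ is finite, and its graded pieces are sums of the tensor products in (1). Tensor products of bounded complexes of free $\Lambda$-modules preserve quasi-isomorphisms.

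(ii) The top degree of a summand of (1) is at most $\sum_l(2j_l+1)\le 2d+r$. ∎

### 3.2. The doubling inequality

**Theorem 3.2.** *Let $G$ be a finite group and $A\subset G$ an abelian normal subgroup killed by $p^e$. Suppose given a chain*
$$A=A_0\supset A_1\supset\dots\supset A_r=1,\qquad r\ge1,$$
*of normal subgroups of $G$ with cyclic quotients. Put $Q=G/A$. Let $\rho:\Pi\to G$ be a homomorphism such that $N=\rho^{-1}(A)$ satisfies $(\mathrm K_{e,a})$.*

*If $\Pi\to Q$ has dimension $\le d$ over $\Lambda$, then $\rho$ has dimension $\le 2d+r$ over $\Lambda$.*

**Proof.** For each $l$, embed $A_{l-1}/A_l$ in $\mathbb Z/p^e$. Since $\mathbb Z/p^e$ is self-injective, this embedding extends to $A/A_l$. We obtain characters $\chi_l:A\to\mathbb Z/p^e$ with
$$A_{l-1}\cap\ker\chi_l=A_l.\tag{2}$$
Put
$$S_l=\Lambda[G]\otimes_{\Lambda[A]}C(\chi_l).$$
The augmentation of $C(\chi_l)$ induces a map $S_l\to\Lambda[Q]$. We augment $S_l$ by composing this map with $\Lambda[Q]\to\Lambda$. We shall show that
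$$F=T_d(S_1,\dots,S_r)$$
satisfies the conditions of Definition 2.1. By Lemma 3.1 (ii), it lies in degrees $0,\dots,2d+r$.

*The terms of $F$ are free over $\Lambda[G]$.* Both terms of $S_l$ are the permutation module of the $G$-set $X_l=G\times_A\mathbb Z/p^e$, whose stabilizers are conjugates of $\ker\chi_l$. By (1), each term of $F$ is a finite sum of permutation modules of products in which every $X_l$ occurs at least once. It is therefore enough to show that
$$\bigcap_{l=1}^r g_l(\ker\chi_l)g_l^{-1}=1\qquad\text{for all }g_1,\dots,g_r\in G.$$
An element $x$ of this intersection lies in $A_0$. Suppose that it lies in $A_{l-1}$. Since $A_{l-1}$ is normal, $g_l^{-1}xg_l$ lies in $A_{l-1}\cap\ker\chi_l$, which is $A_l$ by (2). Since $A_l$ is normal, $x\in A_l$. By induction $x\in A_r=1$.

*The augmentation of $F$ splits over $\Pi$.* Every point of $Q$ has stabilizer $N$ in $\Pi$. As a complex of $\Pi$-modules, $S_l$ therefore decomposes as
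$$S_l=\bigoplus_{g}\operatorname{Ind}_N^\Pi C(\chi_{l,g}),\qquad \chi_{l,g}(n)=\chi_l\bigl(g^{-1}\rho(n)g\bigr),$$
where $g$ runs over representatives of $\rho(\Pi)\backslash G/A$. In this decomposition, the map to $\Lambda[Q]=\bigoplus_g\operatorname{Ind}_N^\Pi\Lambda$ is induced by the augmentations of the $C(\chi_{l,g})$.

Apply Lemma 2.4 to each $\chi_{l,g}$, induce to $\Pi$ and take the sum. This gives a bounded complex $\widetilde S_l$ of $\Pi$-modules, free over $\Lambda$, and a chain map $\widetilde S_l\to S_l$ such that the composite $\widetilde S_l\to\Lambda[Q]$ is a quasi-isomorphism. We thus have maps of augmented complexes of $\Pi$-modules
$$T_d(\widetilde S_1,\dots,\widetilde S_r)\longrightarrow F\longrightarrow T_d(\Lambda[Q],\dots,\Lambda[Q]).$$
Their composite is a quasi-isomorphism by Lemma 3.1 (i). Hence the second map has a section in $D(\Pi)$.

Its target is $R_{\le d}$, where $R=B(\Lambda[Q])^{\otimes r}$ is a resolution of $\Lambda$ by $\Lambda[Q]$-modules. By hypothesis and Lemma 2.2 (ii), the map $R_{\le d}\to\Lambda$ also has a section in $D(\Pi)$. The composite of these two sections is a section of $F\to\Lambda$. ∎

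## 4. Negligibility in high degree

### 4.1. Proof of Theorem 1.2

By Lemma 2.3 we may assume that $G=P$, and we may assume $P\ne1$. A field of characteristic $p$ has cohomological $p$-dimension at most 1 [Se, II.2.2], so we also assume $\operatorname{char}k\ne p$.

Let $M$ be a finite $p$-primary $P$-module. Choose $a$ and $e$ such that $p^a$ kills $M$ and the exponent of $P$ divides $p^e$. Let $K/k$ be an extension and $\rho:\Gamma_K\to P$ a homomorphism.

Suppose first that $k$ contains all roots of unity of $p$-power order. Then every open subgroup of $\Gamma_K$ satisfies $(\mathrm K_{e,a})$. The map to the trivial group $P/N_0$ has dimension $\le0$. Apply Theorem 3.2 successively to the subgroups $N_{i-1}/N_i\subset P/N_i$. It shows that $\Gamma_K\to P/N_i$ has dimension $\le d_i$, where
$$d_0=0,\qquad d_i=2d_{i-1}+r_i.$$
Since $d_c=D$, Lemma 2.2 (i) gives the first assertion.

Now let $k$ be as in Theorem 1.1 (ii). If $p$ is odd, we may replace $K$ by $K(\mu_p)$, an extension of degree prime to $p$. In all cases, $\operatorname{Gal}(K(\mu_{p^\infty})/K)$ is then trivial or isomorphic to $\mathbb Z_p$.

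Put $K'=K(\mu_{p^{e+a}})$ and $\Delta=\operatorname{Gal}(K'/K)$. The group $\Delta$ is a cyclic $p$-group, and the character $\Gamma_K\to\Delta$ lifts to $\mathbb Z_p$. Its circle complex consists of free $\Lambda[\Delta]$-modules. By Lemma 2.4, the map $\Gamma_K\to\Delta$ has dimension $\le1$.

We now apply Theorem 3.2 to the maps $\Gamma_K\to\Delta\times P/N_i$ and the subgroups $1\times N_{i-1}/N_i$. The inverse image of each of these subgroups is open in $\Gamma_{K'}$, so it satisfies $(\mathrm K_{e,a})$. The recursion is the same as before, with initial value 1. Hence $\Gamma_K\to\Delta\times P$ has dimension $\le D+2^c$. Since $\rho^*$ factors through $H^n(\Delta\times P,M)$, the second assertion follows. ∎

### 4.2. Proof of Theorem 1.1

We use P. Hall's theorem on the derived series ([Ha]; [Hu, III.7.10]): *if $P$ is a finite $p$-group and $P^{(i+1)}\ne1$, then $P^{(i)}/P^{(i+1)}$ has order at least $p^{2^i+1}$.*

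We may assume $m\ge1$. Let $c$ be the derived length of a Sylow $p$-subgroup $P$, and write $|P^{(i-1)}/P^{(i)}|=p^{m_i}$. The derived series can be refined to a chief series, whose factors have order $p$. It is therefore an abelian series of type $(m_1,\dots,m_c)$. We have $\sum m_i=m$ and $m_c\ge1$, and Hall's theorem gives $m_i\ge2^{i-1}+1$ for $i<c$.

Put $q=2^{c-1}$. Since $q-2^{c-i}\ge0$ for all $i$,
$$qm-D=\sum_{i=1}^c(q-2^{c-i})m_i\ \ge\ \sum_{i=1}^{c-1}(q-2^{c-i})2^{i-1}+\sum_{i=1}^c(q-2^{c-i}).$$
The first sum on the right is $q(q-1)-(c-1)q$, and the second is $cq-2q+1$. Their total is $(q-1)^2$. It follows that
$$D\le q(m+2-q)-1\le\frac{(m+2)^2}{4}-1=\frac{m(m+4)}4$$
and
$$D+2^c\le q(m+4-q)-1\le\frac{(m+4)^2}{4}-1=\frac{(m+2)(m+6)}4 .$$
Theorem 1.2 now gives the result. ∎

### 4.3. Some families of groups

**Corollary 4.1.** *Let $P$ be a group of order $p^m$, with $m\ge1$.*

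*(i) If $P$ has derived length $c$, then $s(P)\le2^{c-1}m$.*

*(ii) If $P$ is extraspecial of order $p^{2g+1}$, then $s(P)\le3g+1$.*

*(iii) If $P$ is the group of upper unitriangular matrices of size $n=2^t$ over $\mathbb F_p$, then*
$$\frac{n^2}{4}\le s(P)\le\frac{n^2}{4}\log_2n.$$

**Proof.** For (i), use the derived series.

For (ii), a maximal abelian subgroup is normal of order $p^{g+1}$, with elementary abelian quotient of rank $g$. This gives a series of type $(g,g+1)$.

For (iii), let $N_i$ consist of the matrices whose diagonal blocks of size $2^i$ are identity matrices. Then $N_{i-1}/N_i$ is elementary abelian of rank $r_i=2^{t+i-2}$, so $D=t\,2^{2t-2}$.

For the lower bound, put $A=N_{t-1}$, which is elementary abelian of rank $r=n^2/4$. The product of a basis of $H^1(A,\mathbb Z/p)$ is nonzero on the Kummer extension of $\mathbb C((x_1))\cdots((x_r))$ with group $A$. By Shapiro's lemma it defines a class in $H^r(P,\mathbb F_p[P/A])$. That class is not negligible, since restriction to $A$ followed by a projection recovers the product. ∎

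### 4.4. Codimension of supports

The same argument applies at all points of a variety, including singular points.

**Corollary 4.2.** *Let $P$ be a $p$-group and let $D$ be as in Theorem 1.2. Let $X$ be an irreducible quasi-projective complex variety with a $P$-torsor, and let $M$ be a finite $p$-primary $P$-module. Every class in the image of $H^n(P,M)\to H^n_{\text{ét}}(X,M)$ vanishes outside a closed subset of codimension at least $\lfloor n/(D+1)\rfloor$.*

**Proof.** Choose $a$ with $p^aM=0$. Let $I\subset\Lambda[P]$ be the augmentation ideal, and let $\beta\in H^1(P,I)$ be the class of the extension $0\to I\to\Lambda[P]\to\Lambda\to0$. This is Berstein's class [Be]. The modules $\Lambda[P]\otimes I^{\otimes j}$ form a free resolution of $\Lambda$ with $n$-th syzygy $I^{\otimes n}$. Hence every class in $H^n(P,M)$ is the image of $\beta^n$ under a homomorphism $I^{\otimes n}\to M$, and it suffices to treat $\beta^n$.

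By §2.2, the first part of the proof in §4.1 applies to the fundamental group of the semilocal ring of $X$ at any finite set of points. Thus $\beta^{D+1}$ vanishes on a Zariski neighbourhood of any such set.

Put $u=\lfloor n/(D+1)\rfloor$ and $Z_0=X$. Choose closed subsets $Z_1,\dots,Z_u$ successively, so that $\beta^{D+1}$ is supported on $Z_i$ and $Z_i$ contains no generic point of $Z_0\cap\dots\cap Z_{i-1}$. Then $\beta^{u(D+1)}$, and hence $\beta^n$, is supported on $Z_0\cap\dots\cap Z_u$. This set has codimension at least $u$. ∎

## 5. Groups with $s(P)>\ell(P)$

We prove Proposition 1.3. In this section $\Lambda=\mathbb Z/p^2$. All fields contain $\mathbb C$, and we trivialize Tate twists.

### 5.1. The groups

Let $E$ be a complex elliptic curve and $L$ a line bundle of degree $p$ on $E$. Let $L^\times$ be the complement of the zero section in $L$, and put $V=E[p]$. The theta group of $L$ [Mu, §23] is a central extension of $V$ by $\mathbb C^\times$ which acts on $L^\times$.

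Choose lifts $\sigma,\tau$ of a basis of $V$ with $\sigma^p=\tau^p=1$. Their commutator lies in $\mu_p$. Together with $Z=\mu_{p^2}$ they generate a central extension
$$1\to Z\to\Theta\to V\to1,$$
which acts freely on $L^\times$. For $e\ge1$, put
$$P_e=\Theta\times_V(\mathbb Z/p^e)^2.$$
This is a central extension of $(\mathbb Z/p^e)^2$ by $Z$. The inverse image of one factor $\mathbb Z/p^e$ is abelian and normal, with cyclic quotient. So $P_e$ has an abelian series of type $(1,2)$. Hence $\ell(P_e)\le3$, and $s(P_e)\le4$ by Theorem 1.2. It remains to find a non-negligible class of degree 4 when $e$ is large.

### 5.2. A curve over a field of iterated Laurent series

Let $K_0=\mathbb C((x_1))((x_2))$. Its absolute Galois group is $\Pi_0\simeq\widehat{\mathbb Z}^2$. Map $\Pi_0$ onto $V$ using the chosen basis.

The group $V$ acts on $E$ and on $L^\times/Z=(L^{\otimes p^2})^\times$. Let $C$ and $Y$ be the twists of these two varieties over $K_0$ by $\Pi_0\to V$. Then $C$ is a curve of genus one, and $Y$ is the complement of the zero section in a line bundle over $C$. A bar denotes base change to $\overline K_0$.

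Define a $V$-module $M$, free over $\Lambda$, by the exact sequence
$$0\to\Lambda\to\Lambda[V]\to M\to0,\tag{3}$$
where the first map sends 1 to the norm element. The use of a connecting homomorphism in the next lemma is modelled on an argument of De Clercq [DC].

**Lemma 5.1.** *There is a class $y\in H^1(K_0,M)$ such that $py$ is not a sum of corestrictions from residue fields of closed points of $C$.*

**Proof.** We have $H^2(K_0,\Lambda)\simeq\Lambda$. The map $H^2(K_0,\Lambda)\to H^2(K_0,\Lambda[V])$ is restriction to a subgroup of index $p^2$ of $\widehat{\mathbb Z}^2$, so it is zero. The connecting map $\delta:H^1(K_0,M)\to H^2(K_0,\Lambda)$ of (3) is therefore surjective. Choose $y$ such that $\delta(y)$ is a generator. Then $\delta(py)\ne0$.

Let $K_1$ be the residue field of a closed point of $C$. The pull-back to $C$ of our $V$-torsor over $K_0$ is, up to inversion on $V$, the pull-back of the torsor $E\to E/V$ along the natural map $C\to E/V$. The field $K_1$ has a henselian valuation ring containing $\mathbb C$, with residue field $\mathbb C$. By properness, a $K_1$-point of $E/V$ extends to this ring, over which every finite étale cover splits. Hence our $V$-torsor splits over $K_1$.

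The sequence (3) then splits as a sequence of $\Gamma_{K_1}$-modules, so its connecting map vanishes on $H^1(K_1,M)$. Since connecting maps commute with corestriction, $\delta$ kills all corestrictions from such fields. It does not kill $py$. ∎

### 5.3. A non-negligible class of degree 4

Put $\widehat P=\Theta\times_V\Pi_0$. This is a central extension of $\Pi_0$ by $Z$, and $L^\times\times_{\mathbb C}\overline K_0\to Y$ is a Galois pro-cover with group $\widehat P$. We obtain a map $H^*(\widehat P,M)\to H^*(Y,M)$, compatible with a morphism of Hochschild–Serre spectral sequences
$$H^i(\Pi_0,H^j(Z,M))\longrightarrow H^i(\Pi_0,H^j(\overline Y,M)).\tag{4}$$
Let $\partial:H^j(Y,M)\to H^{j-1}(C,M)$ be the residue along the zero section. We use the same symbol over $\overline K_0$.

**Lemma 5.2.** *The composite*
$$M=H^3(Z,M)\to H^3(\overline Y,M)\xrightarrow{\ \partial\ }H^2(\overline C,M)=M$$
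*is multiplication by $p$, up to a unit of $\Lambda$.*

**Proof.** Since $M$ is free over $\Lambda$ with trivial action of $Z$, it suffices to take coefficients in $\Lambda$. The group $H^3(Z,\Lambda)$ is generated by $z\cup h$, where $z$ generates $H^1(Z,\Lambda)$ and $h$ is the first Chern class of the tautological character of $Z$.

On $\overline Y$, the class $z$ defines the cover $L^\times\to(L^{\otimes p^2})^\times$. This cover is totally ramified along the zero section, so $\partial z$ is a unit. The line bundle attached to the tautological character is the pull-back of $L^{\pm1}$, so $h$ is the pull-back of $\pm c_1(L)$. Hence $\partial(z\cup h)$ is a unit times $c_1(L)$, and $L$ has degree $p$. ∎

**Proof of Proposition 1.3.** View the class $y$ of Lemma 5.1 as an element of $H^1(\Pi_0,H^3(Z,M))$. Since $\Pi_0$ has cohomological dimension 2, all differentials vanish on it. So there is a class $x\in H^4(\widehat P,M)$, of filtration at least 1, with leading term $y$. Let $x_Y$ be its image in $H^4(Y,M)$.

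Let
$$\operatorname{tr}:H^3(C,M)\to H^1\bigl(K_0,H^2(\overline C,M)\bigr)=H^1(K_0,M)$$
be the trace map. The residue is compatible with the Hochschild–Serre spectral sequences. By (4) and Lemma 5.2, the class $\operatorname{tr}(\partial x_Y)$ is therefore a unit times $py$.

Suppose that $x_Y$ vanishes in $H^4(K_0(Y),M)$. Then $\partial x_Y$ vanishes at the generic point of $C$. By the localization sequence
$$\bigoplus_{v\in C^{(1)}}H^1(K_0(v),M)\to H^3(C,M)\to H^3(K_0(C),M),$$
it is a sum of Gysin images from closed points. The composite of the Gysin map at $v$ with the trace is the corestriction from $K_0(v)$. Thus $py$ is a sum of such corestrictions, contrary to Lemma 5.1.

So $x$ has nonzero image in $H^4(K_0(Y),M)$. The group $\widehat P$ is the product of $\varprojlim_eP_e$ and a group of order prime to $p$ acting trivially on $M$. Hence $x$ is inflated from $H^4(P_e,M)$ for all large $e$. For these $e$ we have $s(P_e)\ge4$, and so $s(P_e)=4$. ∎

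By Corollary 4.1 (i), $s(P)$ is at most linear in $m$ among groups of bounded derived length. The general case remains open.

**Question 5.3.** Is there an absolute constant $\kappa$ such that $s(P)\le \kappa m$ for every group $P$ of order $p^m$?
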